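\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NS}{\mathrm{NS}}

\begin{document}

\title[Betti numbers of non-K\"ahler Calabi-Yau threefolds]{Chains of conic bundles and Betti numbers of non-K\"ahler Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every even integer is the Euler number of a simply connected compact complex threefold with trivial canonical bundle. More precisely, every sufficiently large $b_2$ occurs together with every even $b_3\geq 4$. The threefolds are obtained by closing up chains of conic bundles over K3 surfaces.
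\end{abstract}

\maketitle

\section{Introduction}

A basic problem about Calabi-Yau threefolds is to determine which topological invariants they can have. In this paper a Calabi-Yau threefold is a compact connected complex threefold with holomorphically trivial canonical bundle, \emph{not necessarily K\"ahler}. This class is closed under conifold transitions, and it is the setting of Reid's proposal \cite{Reid} for connecting moduli spaces. In the simply connected case the Betti numbers are determined by the pair $(b_2,b_3)$, and the Euler number is $\chi=2+2b_2-b_3$. The number $b_3$ is even, and it is at least $2$ because a holomorphic volume form $\Omega$ satisfies $\int\Omega\wedge\bar\Omega\neq0$.

The projective examples in the list of Kreuzer-Skarke \cite{KS} have $|\chi|\leq960$. Without the K\"ahler condition there is no lower bound. By the work of Clemens, Friedman \cite{Friedman} and Lu-Tian \cite{LT}, the connected sum of $k\geq2$ copies of $\bS^3\times\bS^3$ is Calabi-Yau, so every negative even integer is an Euler number. These threefolds have $b_2=0$. Further non-K\"ahler examples were found by Goldstein-Prokushkin \cite{GP} and Fine-Panov \cite{FP}. Hashimoto-Sano \cite{HS} showed that $b_2$ is unbounded. In their examples $b_3$ grows quadratically with $b_2$, and $\chi$ again tends to $-\infty$.

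Mirror symmetry reverses the sign of $\chi$. This leads one to ask which positive Euler numbers occur, and whether $b_2$ is bounded in terms of $b_3$. We answer both questions.

\begin{theorem}[Betti numbers]\label{thm:main}
There is a constant $c$ with the following property. For every integer $m\geq c$ and every even integer $n\geq4$, there exists a simply connected Calabi-Yau threefold with $b_2=m$ and $b_3=n$. In particular the Euler numbers of simply connected Calabi-Yau threefolds are exactly the even integers.
\end{theorem}

To our knowledge, the set of Euler numbers had not been determined, and no sequence with bounded $b_3$ and unbounded $b_2$ was known. For large $b_2$ the only value left undecided is $b_3=2$. We make no claim about the K\"ahler case. For $\chi\geq0$ the range is explicit.

\begin{theorem}[Non-negative Euler number]\label{thm:pos}
Let $n\leq 2m+2$ be even. Suppose that $m\geq19$ and $n\geq38$, or that $m\geq71$ and $n\geq4$. Then there exists a simply connected Calabi-Yau threefold with $b_2=m$ and $b_3=n$ which is fibered by complex tori over $\bP^1$.
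\end{theorem}

The building block is the conic bundle $xy=q$ over a K3 surface $S$, where $q$ is the equation of a curve. We join several blocks into a chain, as in the construction of the Tate curve. The curves must add up to the difference of the two line bundles at the ends of the chain. Automorphisms of $S$ allow us to close up the chain even when this difference is very large. We do so in two ways. The first glues the two ends together by a translation of an elliptic fibration. The second folds each end by an involution.

Several ingredients come from earlier work. The closest is that of Hashimoto-Sano \cite{HS}, who used K3 automorphisms of infinite order to make $b_2$ unbounded. They smooth normal crossing varieties, whereas we glue open sets. Suspensions of K3 automorphisms were studied by Magn\'usson \cite{Mag}. The nodes in our first construction arise as in Schoen's fiber products \cite{Schoen}. The idea of dividing a $\C^\times$-bundle over an elliptic surface by a lifted translation, and then removing the fundamental group by logarithmic transforms, is one we recall from recent work of Alp\"oge and Engel on complex structures on $\bS^6$ \cite{Al,En}, where the surface is rational. No result of these works is needed in our proofs.

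Section \ref{sec:chain} describes the chains and their topology. Section \ref{sec:K3} provides the K3 surfaces. We prove Theorem \ref{thm:pos} in Section \ref{sec:torus} and Theorem \ref{thm:main} in Section \ref{sec:fold}. Homology and cohomology have rational coefficients unless stated otherwise.

\section{Chains of conic bundles}\label{sec:chain}

\subsection{The local models}

Let $S$ be a K3 surface with a non-zero holomorphic two-form $\omega$.

\begin{defn}
A chain of length $N\geq1$ consists of Hermitian holomorphic line bundles $L_0,\ldots,L_N$ on $S$ and sections $q_j\in H^0(L_j\otimes L_{j-1}^{-1})$, $j=1,\ldots,N$, with the following properties.
\begin{enumerate}
\item The zero divisor $C_j$ of $q_j$ is non-empty and reduced, and has at worst nodes.
\item $|q_j|<1/8$ everywhere.
\end{enumerate}
\end{defn}

For any choice of metrics, (2) can be achieved by rescaling $q_j$. The curves $C_j$ may intersect or coincide. Put
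\begin{align*}
W_j&=\{(x,y)\in L_j\oplus L_{j-1}^{-1}: xy=q_j,\ |x|<2,\ |y|<2\},\\
A_j&=\{z\in L_j: 1/2<|z|<2\}.
\end{align*}
By (2), the open subsets $\{|x|>1/2\}$ and $\{|y|>1/2\}$ of $W_j$ have disjoint closures. They are identified with $A_j$ by $z=x$, and with $A_{j-1}$ by $z=y^{-1}$, respectively. Gluing $W_j$ to $W_{j+1}$ along $A_j$ for $0<j<N$ gives a complex space $W$ with two ends $A_0$ and $A_N$.

Let $K_j=\{|x|\leq1,|y|\leq1\}\subset W_j$ and $K=\bigcup K_j$. Then $K$ is compact. Its boundary consists of the unit circle bundles $\Sigma_0\subset L_0$ and $\Sigma_N\subset L_N$, and $W$ is $K$ with open collars attached. Note that $K\cap A_0=\{|z|\geq1\}$, while $K\cap A_N=\{|z|\leq1\}$. The circle acts on $W$ by $(x,y)\mapsto(e^{i\theta}x,e^{-i\theta}y)$.

\begin{lemma}[Structure of a chain]\label{lem:chain}
\leavevmode
\begin{enumerate}
\item The singularities of $W$ are ordinary double points, one for each node of each $C_j$.
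\item The smooth locus of $W$ has a nowhere vanishing holomorphic three-form $\Omega$, which equals $\omega\wedge dz/z$ on each $A_j$.
\item $K/\bS^1$ is homeomorphic to $S\times[\frac12,N+\frac12]$. The fixed locus is $Z=\bigsqcup_j C_j\times\{j\}$, and the action is free elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
A singular point of $W_j$ has $x=y=0$ and lies over a node of $C_j$, where the equation reads $xy=uv$. This gives (1).

The form $\omega\wedge dz/z$ does not depend on the local trivialization of $L_j$, since $\omega$ has top degree on $S$. On $W_j$ we have $\omega\wedge dx/x=-\omega\wedge dy/y$. Up to sign this is the residue of $\omega\wedge dx\wedge dy/(xy-q_j)$, which has no zeros or poles on the smooth locus. This gives (2).

For (3), define
$$\mu=j+\frac{|x|^2-|y|^2}{2(1-|q_j|^2)}\quad\text{on }K_j.$$
It equals $j+\frac12$ where $|x|=1$ and $j-\frac12$ where $|y|=1$, so it is continuous on $K$. Over a given point of $S$, a value of $\mu$ in $[j-\frac12,j+\frac12]$ and the equation $xy=q_j$ determine exactly one orbit. This orbit is free unless $x=y=0$.
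\end{proof}

An ordinary double point has a small resolution in the analytic category, with exceptional curve $\bP^1$. We choose one arbitrarily at each double point. The form $\Omega$ extends over these curves without zeros, because they have codimension two.

\subsection{Topology from the circle action}

\begin{lemma}\label{lem:circle}
Let $V$ be either $K$ or a compact complex threefold with a circle action. In the second case, assume that the fixed locus $Z$ has a neighborhood equivariantly isomorphic to a neighborhood of the fixed locus of a chain, and that $V-Z$ is smooth with a free action. Suppose that $Y=V/\bS^1$ is a simply connected five-manifold, possibly with boundary. Let $\hat V$ be a small resolution of the $\nu$ double points of $V$. Then $\hat V$ is simply connected,
$$\chi(\hat V)=\chi(Z)+\nu,\qquad H^2(\hat V)\cong H^2(Y-Z)/\langle\epsilon\rangle,$$
and the Euler class $\epsilon$ of the circle bundle $V-Z\to Y-Z$ is non-zero.
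\end{lemma}

\begin{proof}
$V-Z$ is the complement in $\hat V$ of a compact complex curve $\hat Z$, which has real codimension four. Hence $V-Z$ and $\hat V$ have the same $\pi_1$ and $H^2$. Since $Z$ has codimension three in $Y$, the space $Y-Z$ is simply connected. So $\pi_1(V-Z)$ is generated by an orbit. An orbit near a smooth point of $Z$ is contractible in $\hat V$, and therefore $\pi_1(\hat V)=1$.

The Gysin sequence now reads
$$0\to H^0(Y-Z)\xrightarrow{\epsilon}H^2(Y-Z)\to H^2(V-Z)\to0.$$
Finally the free locus does not contribute to the Euler number, so $\chi(\hat V)=\chi(\hat Z)=\chi(Z)+\nu$.
\end{proof}

\section{K3 surfaces with translations and involutions}\label{sec:K3}

\subsection{Elliptic K3 surfaces}

We refer to \cite{SS} for standard facts on elliptic surfaces. Let $f:S\to\bP^1$ be an elliptic K3 surface with zero section $O$ and fiber class $F$. A section is \emph{narrow} if it meets every fiber in the same component as $O$.

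\begin{defn}
An admissible triple of degree $N\geq1$ consists of such a surface $S$, a narrow section $P$, and a line bundle $M$ with $M\cdot F=0$ and $M\cdot(P-O)=N$.
\end{defn}

Let $t:S\to S$ be the translation by $P$. It preserves $\omega$. Since $P$ is narrow, it also preserves each component of each fiber. Let $U\subset\bP^1$ be the set of regular values of $f$. For $s\in U$, the mapping torus of $t$ on the fiber $F_s$ is a real three-torus, which we denote by $T_s$.

\begin{lemma}\label{lem:transl}
An admissible triple has the following properties.
\begin{enumerate}
\item $t^*M\cong M\otimes f^*\cO(N)$. In particular $P$ has infinite order.
\item The image of $t_*-1$ on $H_2(S)$ is the two-dimensional space $\langle F,P-O\rangle$.
\item The local systems $H_1(T_s)$ and $H^2(T_s)$ on $U$ have no non-zero monodromy invariants.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A line bundle of degree zero on an elliptic curve is translation invariant. So $t^*M\otimes M^{-1}$ is represented by a divisor supported in fibers. It has degree zero on every fiber component, and by Zariski's lemma it is a multiple of $F$. The multiple is its degree on $O$, which is $M\cdot P-M\cdot O=N$.

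(2) Since $t$ preserves $\omega$, it acts trivially on the transcendental lattice. The group $\NS(S)$ is generated by fiber components and sections. For a section $R$, the divisor $t(R)-R-(P-O)$ is principal on the generic fiber and orthogonal to all fiber components. Hence its class is a multiple of $F$. Thus the image of $t_*-1$ lies in $\langle F,P-O\rangle$. It contains $P-O=t(O)-O$, and it contains $F$ by (1). Pairing with $M$ shows that these two classes are independent.

(3) We have
$$H_1(T_s;\Z)=\{(a,u)\in\Z\times\mathrm{Lie}(F_s):\exp u=aP(s)\}.$$
An invariant element consists of an integer $a$ and a holomorphic section $u$, over $U$, of the normal bundle of $O$. Near a singular fiber $P$ has a holomorphic logarithm $\ell$, because it is narrow. The difference $u-a\ell$ is a period which is invariant under the local monodromy. At an additive fiber such a period is zero. At a fiber of type $I_k$ it is a multiple of the period of the vanishing cycle, which is holomorphic. So $u$ extends over $\bP^1$. The normal bundle of $O$ has degree $-2$, hence $u=0$. Then $a=0$ by (1). The statement for $H^2(T_s)$ follows by Poincar\'e duality.
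\end{proof}

\begin{prop}[Two elliptic K3 surfaces]\label{prop:ell}
\leavevmode
\begin{enumerate}
\item There is an elliptic K3 surface with a fiber of type $I_1$ which carries admissible triples of every degree $N\geq1$.
\item There is an elliptic K3 surface with fibers of types $I_1$ and $I_{18}$ which carries admissible triples of every positive degree divisible by $3$.
\end{enumerate}
\end{prop}

\begin{proof}
By taking powers of $M$, it suffices to find triples of degrees $1$ and $3$.

(1) Let $\Gamma$ be the lattice with basis $w_1,w_2$, where $w_i^2=-4$ and $w_1\cdot w_2=1$. Every even lattice of signature $(1,\rho-1)$ with $\rho\leq10$ is the N\'eron-Severi lattice of a projective K3 surface \cite[Corollary 2.9]{Morrison}. Apply this to the sum of $\Gamma$ and a hyperbolic plane. We obtain an elliptic K3 surface with $\langle F,O\rangle^\perp\cong\Gamma$ in $\NS(S)$. As $\Gamma$ has no vector of square $-2$, all fibers are irreducible. So all sections are narrow and the Mordell-Weil group is $\Gamma$. Take the section $P$ of class $O+2F+w_1$, and $M=w_2$.

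The singular fibers have type $I_1$ or $II$. If all had type $II$, the $j$-invariant would be identically zero. Complex multiplication would then give an isometry of $\Gamma$ of order three without non-zero fixed vectors. This is impossible, since $\Gamma$ has exactly four vectors of square $-4$.

(2) Take the K3 surface
$$y^2+s^2xy+y=x^3.$$
Its discriminant is $s^6-27$, which gives six fibers of type $I_1$. In the coordinate $u=1/s$ the equation is $y^2+xy+u^6y=x^3$, with discriminant $u^{18}(1-27u^6)$. So the fiber at infinity has type $I_{18}$.

Consider the sections $R=(is,-1)$ and $R'=(0,0)$. The second has order three. Near infinity they are $(iu^3,-u^6)$ and $(0,0)$. A section through the node of the Weierstrass fiber meets the component numbered
$$\pm\min\{\mathrm{ord}_u(2y+x+u^6),\,9\}\in\Z/18,$$
see \cite[Section 5]{Silverman}. This is $\pm3$ for $R$ and $\pm6$ for $R'$. Hence $P=2R\pm R'$ is narrow for one choice of sign.

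The section $R$ is disjoint from $O$, so its height is $\langle R,R\rangle=4-3\cdot15/18=3/2$. Take $M=\cO_S(O-R)$. Since $P$ is narrow,
$$M\cdot(P-O)=-(R-O)\cdot(P-O)=\langle R,P\rangle=3.\qedhere$$
\end{proof}

\subsection{A K3 surface with two double plane structures}\label{sec:double}

Let $S$ be the double cover of $\bP^2$ branched over the Fermat sextic curve. It is a quotient of the Fermat sextic surface, which has maximal Picard number \cite{Beauville}. Hence $S$ has Picard number $20$. By Shioda-Inose \cite{SI}, every K3 surface of Picard number $20$ has an elliptic fibration with a section, and has infinite automorphism group. In particular $S$ contains a smooth rational curve, and two divisors $D,D'$ with $D\cdot D'=1$.

Let $h$ be the pull-back of a line and $\iota$ the covering involution. The stabilizer of an ample class is finite, so some automorphism carries $(h,\iota)$ to a pair $(h',\iota')$ with $h'\neq h$. Each of $\iota,\iota'$ sends $\omega$ to $-\omega$, and has as fixed locus a smooth curve of genus $10$. They act as $-1$ on $h^\perp$ and $h'^\perp$ respectively. Since $h$ and $h'$ are not proportional, the subgroup
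\begin{equation}\label{eq:Lambda}
\Lambda=2(\NS(S)\cap h^\perp)+2(\NS(S)\cap h'^\perp)
\end{equation}
has finite index in $\NS(S)$.

\begin{prop}[Curves with prescribed total genus]\label{prop:curves}
There is a constant $c_0$ with the following property. For all $N,G\geq c_0$ there are smooth connected curves $C_1,\ldots,C_N\subset S$, not necessarily distinct, whose classes span $\NS(S)\otimes\Q$ and which satisfy
$$\sum_j g(C_j)=G,\qquad\sum_j[C_j]\in\Lambda.$$
\end{prop}

\begin{proof}
To a smooth connected curve $C$ associate
$$v(C)=(1,g(C),[C])\in\Z\oplus\Z\oplus\NS(S),\qquad g(C)=C^2/2+1.$$
These vectors generate the whole group. Indeed, for sufficiently ample $A$ we have
$$v(A+D+D')-v(A+D)-v(A+D')+v(A)=(0,1,0).$$
Moreover $2v(A)-v(2A)$ has the form $(1,*,0)$, and very ample classes generate $\NS(S)$.

Let $k$ be the index of $\Lambda$. Fix a very ample class $H\in\Lambda$ and put $d=H^2/2$. The group $\Z/k\oplus\Z/d\oplus\NS(S)/\Lambda$ is finite, so the vectors $v(C)$ generate it as a monoid. For each of its elements, fix a list of curves whose vectors add up to that element. We may require each list to span $\NS(S)\otimes\Q$, by starting with a spanning list and completing it.

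Given $N$ and $G$, take the list belonging to $(N-5,G-5,0)$. Its length $N_0$ and total genus $G_0$ are bounded independently of $N$ and $G$. So for large $N$ and $G$, the number $N-5-N_0$ is a non-negative multiple of $k$, and $(G-5-G_0)/d$ is a large integer.

Every integer greater than $169$ is a sum of five positive squares. This follows from Lagrange's theorem, since $169$ is a sum of $l$ positive squares for each $l\leq4$. Write $(G-5-G_0)/d=a_1^2+\cdots+a_5^2$ with $a_i>0$. Add to the list a smooth member of each $|a_iH|$, which has genus $da_i^2+1$. Then add $N-5-N_0$ copies of a smooth rational curve. The resulting list has the required properties.
\end{proof}

\section{Torus fibrations with non-negative Euler number}\label{sec:torus}

Let $(S,P,M)$ be an admissible triple of degree $N$. Choose points $p_1,\ldots,p_N\in\bP^1$, with repetitions allowed, such that each $C_j=f^{-1}(p_j)$ has type $I_{k_j}$ with $k_j\geq0$. Put
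$$\nu=\sum_jk_j,\qquad e=\#\{j:k_j=0\},\qquad r=\sum(k-1),$$
where the last sum runs over the \emph{distinct} singular fibers $I_k$ among the $C_j$.

\begin{prop}[Closing a chain by a translation]\label{prop:torus}
There is a simply connected Calabi-Yau threefold $X$, fibered by complex tori over $\bP^1$, with
$$\chi(X)=2\nu,\qquad b_2(X)=18+\nu+e-r,\qquad b_3(X)=38+2e-2r.$$
\end{prop}

\subsection{The construction}

Take the chain with $L_j=M\otimes f^*\cO(j)$ and curves $C_j$. By Lemma \ref{lem:transl}(1) there is a bundle isomorphism $\tau:L_N\to L_0$ covering $t$. Choose the metrics so that $\tau$ is an isometry, and then rescale the $q_j$.

Glue $A_N$ to $A_0$ by $\tau$. This gives a compact complex space $V_0$, which topologically is $K$ with its two boundary components identified. The form $\Omega$, the circle action and the projection to $\bP^1$ all descend. By Lemma \ref{lem:chain}(3), the orbit space $Y_0$ is the mapping torus of $t$.

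Next we reglue $V_0$ along one fiber. Let $\Delta\subset U-\{p_1,\ldots,p_N\}$ be a small disc with coordinate $s$. Over $\Delta$, the space $V_0$ is the quotient of the complement $M^\times$ of the zero section by $\Phi=\tau\circ(q_N\cdots q_1)$. Write $F_s=\C/(\Z+\Z\alpha(s))$. Since $M$ has degree zero on the fibers, after shrinking $\Delta$ we have
$$M^\times|_{F_s}=\C^2/\langle(1,0),(\alpha(s),\beta(s)),(0,1)\rangle$$
with $\beta$ holomorphic. Here $(u,w)\in\C^2$, and $e^{2\pi iw}$ is the fiber coordinate of $M$.

The map $\Phi$ has the form $(u,w)\mapsto(u+\ell(s),w+\varphi(u,s))$, where $\varphi$ changes by integers under $u\mapsto u+1$ and $u\mapsto u+\alpha$. Then $\partial_u\varphi$ is doubly periodic, hence constant in $u$. Both $\partial_u\varphi$ and $\alpha\,\partial_u\varphi$ are integers, so $\partial_u\varphi=0$. Thus $\Phi$ is translation by a holomorphic vector $\lambda(s)\in\C^2$. It follows that $V_0$ is a family of complex tori over $\Delta$, with $\lambda(s)$ as a fourth period, and that $\Omega$ is a function of $s$ times $ds\wedge du\wedge dw$.

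The formula
\begin{equation}\label{eq:log}
(s,v)\longmapsto\Big(s,\ v+\frac{\log s}{2\pi i}\,\lambda(s)\Big),\qquad v=(u,w),
\end{equation}
defines an automorphism of this family over $\Delta-\{0\}$. It preserves $\Omega$ and commutes with the circle action. Let $V$ be obtained by gluing $V_0|_\Delta$ to $V_0|_{\bP^1-\{0\}}$ by \eqref{eq:log}, and let $X$ be a small resolution of $V$. Then $X$ is a Calabi-Yau threefold.

\subsection{The orbit space}

Let $Y=V/\bS^1$. Let $S^\circ$ and $Y^\circ$ be the parts of $S$ and $Y_0$ over the complement of a smaller open disc $\Delta'\subset\Delta$ centered at $0$. Both $Y_0$ and $Y$ are closed five-manifolds obtained from $Y^\circ$ by attaching $T\times\overline{\Delta'}$, where $T$ is a three-torus $T_s$. Let $\delta$ be the meridian which bounds in $Y_0$. By \eqref{eq:log}, the meridian which bounds in $Y$ is $\delta+\lambda$, where $\lambda\in H_1(T;\Z)$ goes once around the mapping torus.

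\begin{lemma}\label{lem:Y}
$Y$ is simply connected, and
$$H_2(Y)\cong F^\perp/\langle F,P-O\rangle,$$
where $F^\perp\subset H_2(S)$. In particular $b_2(Y)=b_3(Y)=19$. The map $H_2(Z)\to H_2(Y)$ has rank $r$.
\end{lemma}

\begin{proof}
$S^\circ$ is simply connected, because $S$ is simply connected and the meridian of the removed fiber bounds a disc in $O$. Hence its mapping torus $Y^\circ$ has fundamental group $\Z$, in which $\delta$ is trivial and $\lambda$ is a generator. By van Kampen's theorem, $\pi_1(Y)=\Z/\langle\delta+\lambda\rangle=1$.

The restriction $H^2(Y^\circ)\to H^2(T)$ takes values in the monodromy invariants, so it vanishes by Lemma \ref{lem:transl}(3). Dually,
\begin{equation}\label{eq:zero}
H_2(T)\to H_2(Y^\circ)\ \text{ is zero.}
\end{equation}
By the exact sequences of the pairs, the kernels of $H_2(Y^\circ)\to H_2(Y_0)$ and $H_2(Y^\circ)\to H_2(Y)$ consist of the classes $\gamma\wedge\delta$ and $\gamma\wedge(\delta+\lambda)$ respectively, for $\gamma\in H_1(T)$. By \eqref{eq:zero} these kernels coincide. The second map is surjective, since $H_2(Y,Y^\circ)=\Q$ injects into $H_1(Y^\circ)$. Therefore $H_2(Y)$ is isomorphic to the image of $H_2(Y^\circ)$ in $H_2(Y_0)$.

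By the Wang sequence, $H_2(Y^\circ)$ and $H_2(Y_0)$ are the coinvariants of $t_*$ on $H_2(S^\circ)$ and $H_2(S)$. The image of $H_2(S^\circ)$ in $H_2(S)$ is $F^\perp$. Together with Lemma \ref{lem:transl}(2), this gives the stated description of $H_2(Y)$. Its dimension is $21-2=19$, and $b_3(Y)=b_2(Y)$ by duality.

Under this description a component of $C_j$ is sent to its own class. The components of the $C_j$ span a subspace of $H_2(S)$ of dimension $r+1$. A class in this subspace which also lies in $\langle F,P-O\rangle$ is orthogonal to all fiber components, because $P$ is narrow. By Zariski's lemma it is a multiple of $F$. So the image in $H_2(Y)$ has dimension $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torus}]
We have $\chi(Z)=\nu$ and $b_2(Z)=\nu+e$. By Lemmas \ref{lem:circle} and \ref{lem:Y}, the threefold $X$ is simply connected, $\chi(X)=2\nu$, and $b_2(X)=b_2(Y-Z)-1$. By duality $H_2(Y-Z)\cong H^3(Y,Z)$. The exact sequence
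$$H^2(Y)\to H^2(Z)\to H^3(Y,Z)\to H^3(Y)\to0$$
gives $b_2(Y-Z)=(\nu+e-r)+19$. This proves the formula for $b_2(X)$. The formula for $b_3(X)$ follows from $b_3=2+2b_2-\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Suppose that $m\geq19$ and $38\leq n\leq2m+2$. Use Proposition \ref{prop:ell}(1) with $N=m-18$. Put $e=(n-38)/2$, so that $0\leq e\leq N$. Take $e$ of the $C_j$ to be smooth fibers and the others to be one fixed fiber of type $I_1$. Then $\nu+e=N$ and $r=0$, so $(b_2,b_3)=(m,n)$.

It remains to treat $m\geq71$ and $4\leq n\leq36$. Put $e=(n-4)/2\leq16$. Choose $a\in\{1,2,3\}$ such that $N=m-1-17a$ is divisible by $3$, and put
$$a'=m-1-18a-e\ \geq\ 71-1-54-16=0.$$
Then $N=a+a'+e$. Use Proposition \ref{prop:ell}(2), taking the fiber of type $I_{18}$ exactly $a$ times, a fiber of type $I_1$ exactly $a'$ times, and a smooth fiber $e$ times. We have $\nu=18a+a'$ and $r=17$. Hence $b_2=1+18a+a'+e=m$ and $b_3=4+2e=n$.
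\end{proof}

\begin{remark}
The circle action comes from a holomorphic vector field, which extends to $X$. A simply connected K\"ahler Calabi-Yau threefold has no non-zero holomorphic vector field, so $X$ is not K\"ahler.
\end{remark}

\begin{remark}
Since $P$ has infinite order, the Shioda-Tate formula gives $r\leq17$. This is why the construction does not reach $b_3=2$.
\end{remark}

\section{Folded chains and the main theorem}\label{sec:fold}

Now let $S,\iota,\iota'$ be as in Section \ref{sec:double}.

\begin{prop}[Closing a chain by two involutions]\label{prop:fold}
Let $C_1,\ldots,C_N\subset S$ be smooth connected curves of total genus $G$, whose classes span $\NS(S)\otimes\Q$ and have sum in $\Lambda$. Then there is a simply connected Calabi-Yau threefold $X$ with
$$b_2(X)=N-13,\qquad b_3(X)=2G+84.$$
\end{prop}

\subsection{The construction}

By \eqref{eq:Lambda} we can choose line bundles $L_0\in2(\NS(S)\cap h^\perp)$ and $L_N\in2(\NS(S)\cap h'^\perp)$ with $L_N=L_0(C_1+\cdots+C_N)$. Neither is trivial, because a non-zero effective divisor is not orthogonal to an ample class. Put $L_j=L_{j-1}(C_j)$. We describe the folding of the end $A_0$. The end $A_N$ is treated in the same way, using $\iota'$.

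Write $L_0=E^2$ with $\iota^*E\cong E^{-1}$. Such an isomorphism is a holomorphic family of non-zero pairings $\kappa:E_p\otimes E_{\iota(p)}\to\C$. Exchanging the arguments multiplies $\kappa$ by a constant. This constant is $1$, as one sees at a fixed point of $\iota$. Choose the metric on $E$ so that $|\kappa|=1$, and give $L_0$ the induced metric. Define $\sigma:A_0\to A_0$, covering $\iota$, by
$$\kappa^{\otimes2}(z,\sigma(z))=1.$$
This is a holomorphic involution with $|\sigma(z)|=|z|^{-1}$. It preserves $\Omega=\omega\wedge dz/z$, since it negates $\omega$ and inverts the fiber coordinate.

Over the fixed curve $B$ of $\iota$, the pairing $\kappa$ trivializes $L_0$, and $\sigma$ becomes $z\mapsto1/z$. So the fixed locus of $\sigma$ consists of two disjoint copies of $B$. At each fixed point the eigenvalues of $\sigma$ are $1,-1,-1$.

Having fixed the metrics, rescale the equations $q_j$ of the $C_j$ to form a chain. The open set $\{1<|z|<2\}\subset A_0$ embeds both in $A_0/\sigma$ and in the interior of $K$. Glue these two spaces along it, and do the same at the other end. We obtain a compact complex orbifold $X'$. Topologically it is $K$ with each boundary component $\Sigma_i$, $i=0,N$, divided by its involution, which we denote by $\sigma$ in both cases.

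The singular locus of $X'$ consists of four disjoint curves of genus $10$ with transversal type $A_1$. Blowing them up gives a crepant resolution $X\to X'$, which replaces each of them by a $\bP^1$-bundle over it. Thus $X$ is a Calabi-Yau threefold.

\subsection{The Betti numbers}

\begin{proof}[Proof of Proposition \ref{prop:fold}]
The space $K$ is smooth, and it is simply connected by Lemma \ref{lem:circle}. Since $\sigma$ has fixed points, $\pi_1(\Sigma_i)\to\pi_1(\Sigma_i/\sigma)$ is surjective. By van Kampen's theorem $X'$ is simply connected. Resolving a curve of $A_1$ singularities does not change the fundamental group, and raises $b_2$ by one. So $X$ is simply connected and $b_2(X)=b_2(X')+4$.

Since $c_1(L_i)\neq0$ for $i=0,N$, the Gysin sequence gives $H^1(\Sigma_i)=0$ and $H^2(\Sigma_i)=H^2(S)/\langle L_i\rangle$. The cohomology of $\Sigma_i/\sigma$ is the invariant part, which in degree two is spanned by $h$ for $i=0$ and by $h'$ for $i=N$. By the Mayer-Vietoris sequence, $H^2(X')$ is the kernel of the restriction map
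\begin{equation}\label{eq:restr}
H^2(K)\to H^2(S)/\langle L_0,h\rangle\ \oplus\ H^2(S)/\langle L_N,h'\rangle.
\end{equation}

Let $Y=S\times[\frac12,N+\frac12]$. The Thom isomorphism for $Z\subset Y$ and the vanishing of $H^3(S)$ show that $H^2(Y-Z)$ is the direct sum of $H^2(S)$ and a space with basis $d_1,\ldots,d_N$. Here $d_j$ is dual to $C_j\times(j,N+\frac12]$. It restricts to $0$ at the lower end of $Y$ and to $\pm[C_j]$ at the upper end. By Lemma \ref{lem:circle}, $b_2(K)=21+N$.

Write $H^2(S)=\NS_\Q\oplus\Theta$, where the transcendental part $\Theta$ has dimension $2$. Since the $C_j$ span $\NS_\Q$, the restrictions of $H^2(Y-Z)$ to the two ends give exactly the pairs of classes with equal components in $\Theta$. Hence the image of \eqref{eq:restr} is isomorphic to
$$\NS_\Q/\langle L_0,h\rangle\ \oplus\ \NS_\Q/\langle L_N,h'\rangle\ \oplus\ \Theta,$$
which has dimension $18+18+2=38$. Therefore
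$$b_2(X)=(21+N)-38+4=N-13.$$

Next, $\chi(K)=\sum\chi(C_j)=2N-2G$ and $\chi(\Sigma_i)=0$. The fixed locus of $\sigma$ on $\Sigma_i$ has Euler number $-36$, so $\chi(\Sigma_i/\sigma)=-18$. The resolution adds the Euler numbers of the four singular curves. Thus
$$\chi(X)=2N-2G-2\cdot18-4\cdot18=2N-2G-108,$$
and $b_3(X)=2+2b_2(X)-\chi(X)=2G+84$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $c=\max\{71,c_0+40\}$, with $c_0$ as in Proposition \ref{prop:curves}. Let $m\geq c$ and let $n\geq4$ be even. If $n\leq2m+2$, apply Theorem \ref{thm:pos}. Otherwise put
$$N=m+13,\qquad G=n/2-42\geq m-40.$$
Both numbers are at least $c_0$. Propositions \ref{prop:curves} and \ref{prop:fold} then give a simply connected Calabi-Yau threefold with $(b_2,b_3)=(m,n)$. Finally, the numbers $2+2m-n$ with $m\geq c$ and $n\geq4$ even run through all even integers.
\end{proof}

\end{document}
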